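\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\centerline{\LARGE Quantum Brownian Motion from Collisions:}\par
\centerline{\LARGE Optimal Error of the Fokker-Planck Description}\par
\vskip 15pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\sc Abstract}\par
\vskip 15pt
The quantum linear Boltzmann equation for a heavy particle in a gas is usually reduced to a Fokker-Planck equation by a formal expansion. Here the two evolutions are proved to differ in trace norm by at most a constant times $(m/M)(1+1/\gamma t)$, where $m/M$ is the mass ratio and $\gamma$ the friction coefficient. This order is optimal. The bound holds until $\gamma t$ reaches any prescribed power of $M/m$, uniformly in the ratio between friction and thermal frequency. It requires only a finite moment of the initial momentum distribution, so that arbitrary spatial superpositions and entangled states are included. Both the equation for an ideal quantum gas and the non-perturbative equation for a dilute gas are covered. In the second case the coefficient of diffusion in position is strictly larger than the minimal value found by the formal expansion.

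\section{INTRODUCTION}

A particle moving through a gas is among the simplest systems in which the passage from quantum to classical behaviour can be followed in detail. Collisions destroy spatial superpositions~\cite{JZ}, as observed in molecular interferometry~\cite{Exp}, and on a longer time scale they bring the particle to thermal equilibrium. Two Markovian descriptions are in use. The first treats each collision as a jump and leads to the quantum linear Boltzmann equation~\cite{H06,HV08,VH09}, whose generator has Holevo's translation-covariant form~\cite{Holevo}. The second replaces the jumps by friction and diffusion and leads to a completely positive version~\cite{Lindblad} of the Caldeira-Leggett equation~\cite{CL}. The second description is exactly solvable and is the one on which the theory of continuous measurement of a Brownian particle is built~\cite{Barchielli}. It is therefore important to know how well it reproduces the first.

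In~\cite{V02} Vacchini passed from one description to the other by expanding to second order in the momentum transfer, for a generator expressed through the dynamic structure factor. The expansion was later applied to the non-perturbative equation~\cite{VH07,VH09,Busse}. These derivations are formal. They are meant for states close to thermal equilibrium, with a coherence length not exceeding the thermal wavelength of the particle, and they give for the diffusion in position the least value allowed by complete positivity. Rigorous work has addressed other limits. For classical particles the Ornstein-Uhlenbeck process has been derived from collisions~\cite{DGL,BGS}. In the quantum case Clark obtained a norm estimate for point scatterers in an infinite-temperature scaling~\cite{Clark08}. He also proved that for hard spheres, at fixed mass ratio, the position distribution becomes Gaussian at large times~\cite{Clark10}. We know of no estimate of the distance between the statistical operators given by the two descriptions.

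In the following such an estimate is proved, with the optimal dependence on the mass ratio and on time. The restriction on the coherence length turns out to be unnecessary, because the collisions remove long-range coherence quickly enough. The proof identifies the limiting generator, which for an exact scattering amplitude differs from the formal result. The treatment of short times adapts an inductive idea that Bergstr\"om and Bolthausen used for the central limit theorem~\cite{Bergstrom,Bolthausen}. The Boltzmann equation is taken as given throughout; for the debate on its microscopic validity see~\cite{Diosi,Comment}.

\section{MASTER EQUATION FOR A TEST PARTICLE IN A GAS IN TERMS OF A COLLISION AMPLITUDE}

Consider a particle of mass $M$ in a gas of particles of mass $m$, density $n_g$ and inverse temperature $\beta$. Set $\alpha=\eps^2=m/M\le1$ and
\[
P=\sqrt{\beta/M}\,\hat{\sf p},\qquad X=\sqrt{M/\beta}\,\hat{\sf x}/\hbar ,
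\]
so that $[X_i,P_j]=i\delta_{ij}$. Momentum transfers are written $q=\sqrt{m/\beta}\,k$, and $v=\eps P$ is the velocity of the particle in thermal units of the gas. Time is measured in units of $1/\gamma$, with $\gamma$ fixed below, and $\omega_0=1/(\beta\hbar\gamma)$. We study the generator
\begin{equation}\label{me}
\cL_\eps\varrho=-i\Big[\frac{\omega_0}{2}P^2+\frac1\alpha h(\eps P,\alpha),\varrho\Big]
+\frac1\alpha\int d\xi\Big(V_\xi\varrho V_\xi^\dagger-\frac12\{V_\xi^\dagger V_\xi,\varrho\}\Big),
\end{equation}
\[
V_\xi=e^{i\eps k\cdot X}\,e^{-i\eps y\cdot P/(1+\alpha)}\,a(\xi,\eps P+\alpha k/2,\alpha).
\]
The label $\xi$ of a collision determines the vectors $k$ and $y$, and $h$ is a real energy shift. The amplitude $a$ is evaluated at the mean of the velocities before and after the collision. With $\jb{u}=(1+|u|^2)^{1/2}$ and $a_0=a(\xi,0,0)$, we assume the following.
\begin{itemize}
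\item[(i)] \emph{Isotropy.} The group $O(3)$ acts on $\xi$ and preserves $d\xi$. The quantities $k,y,v$ transform as vectors, and $a,h$ are invariant.
\item[(ii)] \emph{Detailed balance.} One has $a=e^{-k\cdot v/4}b$, and a measure-preserving involution of $\xi$ reverses $k$ while leaving $y$ and $b$ unchanged.
\item[(iii)] \emph{Regularity.} On the set $|v|\le1$, $0\le\alpha\le1$ the functions $a,h$ are smooth in $(v,\alpha)$. For every derivative $\partial^j$ and every $r$, $\int d\xi\,\jb{k}^r\jb{y}^4\sup|\partial^ja|^2<\infty$, the supremum being taken on this set.
\item[(iv)] \emph{Growth.} The functions $|h|$ and, for every $r$, $\int d\xi\,\jb{k}^r|a(\xi,v+\alpha k/2,\alpha)|^2$ are bounded by polynomials in $|v|$, uniformly in $\alpha$.
\item[(v)] The distribution of $k$ under $|a_0|^2d\xi$ is absolutely continuous, and $\int d\xi\,|a_0|^2k^2=6$.
\end{itemize}
The last equality fixes $\gamma$. We denote by $\Lambda_t$ the minimal semigroup of (\ref{me})~\cite{Davies}. It is completely positive and a contraction in trace norm. Its generator acts by (\ref{me}) on the operators $(1-G)^{-1}\sigma(1-G^\dagger)^{-1}$, where $\sigma$ is trace class and $G$ generates the evolution without jumps. By (iv) these include all $\jb{P}^{-w}\sigma\jb{P}^{-w}$ for large $w$.

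Two cases are of interest. Put $e=k/|k|$. In the first case, that of~\cite{V02}, the rate of the transfer $q$ is $(2\pi/\hbar)(2\pi\hbar)^3n_g|\tilde t(q)|^2S(q,E)$. Here $\tilde t$ is the Fourier transform of the T-matrix, assumed radial and polynomially bounded, and $S$ is the dynamic structure factor. The energy gained by the particle satisfies $\beta E=k\cdot v$. Thus $\xi=k$, $y=0$, $h=0$, and for an ideal gas of fugacity $z$
\begin{equation}\label{born}
a\propto|\tilde t|\,|k|^{-1/2}I^{1/2},\qquad I=\int_{k^\perp}d^2u\;n_{\rm in}(1\pm n_{\rm out}).
\end{equation}
The occupation numbers $(z^{-1}e^{p^2/2}\mp1)^{-1}$ are taken at $p=u+(e\cdot v+|k|/2)e$ and $p=u+(e\cdot v-|k|/2)e$. Upper signs refer to bosons, with $z<1$, and lower signs to fermions. The Maxwell-Boltzmann case keeps the first order in $z$.

Since $n_{\rm in}=ze^{-p_{\rm in}^2/2}(1\pm n_{\rm in})$, the function $e^{k\cdot v/2}I$ is even in $e\cdot v$, which gives (ii). Differentiating under the integral gives $|\partial_v^jI|\le C\jb{k}^{|j|}I$ for $|v|\le1$, and hence the same inequality for $I^{1/2}$. Together with $I\le Ce^{-(e\cdot v+|k|/2)^2/2}$ this gives (iii) and (iv).

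The second case is the non-perturbative equation for a dilute gas~\cite{H06,VH09}. Its jump operators are labelled by $k$ and $u\in k^\perp$, and in our variables their amplitude is proportional to
\begin{equation}\label{full}
\frac{1+\alpha}{|k|^{1/2}}\,F\Big(\frac{u-v_\perp}{1+\alpha},k\Big)\,e^{-u^2/4-(e\cdot v+|k|/2)^2/4}.
\end{equation}
Here $F({\bf r},k)=f({\bf r}-k/2,{\bf r}+k/2)$ is the scattering amplitude of a central interaction, and it depends only on $|{\bf r}|$ and $|k|$. An exact amplitude is in general not smooth at zero relative momentum $p=({\bf r}^2+k^2/4)^{1/2}$. We assume only that $F$ is continuous and polynomially bounded, and that its first two derivatives in ${\bf r}$ are bounded by $1+1/p$ times a polynomial in $p$.

The generator is unchanged by a unitary transformation acting on the label $u$. Rescaling $u$ by $1+\alpha$ and Fourier transforming produces the factor $e^{-iy\cdot v/(1+\alpha)}$ of (\ref{me}), with $\xi=(k,y)$, $y\in k^\perp$, and
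\[
b\propto\frac{(1+\alpha)^2}{|k|^{1/2}}e^{-k^2/16-(e\cdot v)^2/4}\int_{k^\perp}d^2{\bf r}\;e^{-iy\cdot{\bf r}}F({\bf r},k)\,e^{-|(1+\alpha){\bf r}+v_\perp|^2/4}.
\]
This is even in $k$, and $v,\alpha$ now occur only in smooth factors. By Plancherel's identity the weight $\jb{y}^4$ costs two derivatives of $F$. These are square integrable near $p=0$, where the measure $|k|^{-1}d^3k\,d^2{\bf r}$ behaves as $p^3dp$. Sobolev's inequality in $(v,\alpha)$ then gives (iii), and Plancherel's identity gives (iv). The shift $h$ is a Gaussian convolution of the real part of the forward amplitude~\cite{VH09}, and is therefore smooth and polynomially bounded. For given $f$ and $\beta$, the density enters only through $\omega_0$.

\section{FOKKER-PLANCK EQUATION AND BOUND ON ITS ERROR}

We use the vector superoperators
\[
\cC=i[X,\cdot\,],\qquad\cG=i[P,\cdot\,],\qquad\cP=\tfrac12\{P,\cdot\,\},\qquad\cA=\cP-\cC .
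\]
On Wigner functions $\cC,\cG,\cP$ act as $-\partial_P$, $\partial_X$ and multiplication by $P$. The superoperator $\cG$ commutes with the others, and $[\cA_i,\cC_j]=\delta_{ij}$.

Let $\tilde a=e^{-iy\cdot v}a(\xi,v,0)$, and let $g=\nabla_v\tilde a$ at $v=0$. Up to a constant phase, $V_\xi=a_0+\eps V_1+\eps^2V_2+\dots$ with
\[
V_1=ia_0k\cdot X+g\cdot P,\qquad
V_2=-\tfrac12a_0(k\cdot X)^2+\tfrac i2\{k\cdot X,g\cdot P\}+\tfrac12(P\cdot\nabla_v)^2\tilde a+\partial_\alpha a .
\]
The first order in the integral of (\ref{me}) vanishes by (i). The second order is the Lindblad term of $V_1$ plus $\frac12[a_0^*V_2-a_0V_2^\dagger,\varrho]$. We have $g=-ka_0/4+g_b$, where $g_b=\nabla_vb-iyb$ at $v=\alpha=0$ is invariant under the involution. Hence (i), (ii) and (v) give
\[
\int d\xi\,|a_0|^2k_ik_j=2\delta_{ij},\qquad\int d\xi\,a_0^*k_ig_j=-\tfrac12\delta_{ij},\qquad\int d\xi\,g_ig_j^*=2d\,\delta_{ij},
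\]
with
\begin{equation}\label{d}
d=\frac1{16}+\frac16\int d\xi\,|g_b|^2 .
\end{equation}
Collecting terms, the formal limit of (\ref{me}) is
\begin{equation}\label{fp}
\cL_0=-\omega\,\cP\cdot\cG-\cC\cdot\cA+d\,\cG^2 ,
\end{equation}
where $\omega=\omega_0+\kappa$ and $3\kappa=\nabla_v^2h-\operatorname{Im}\int d\xi\,a_0^*\nabla_v^2\tilde a$ at $v=\alpha=0$. In ordinary units this reads
\begin{align}\label{phys}
\frac{d\varrho}{dt}=-\frac i\hbar\Big[\frac{\hat{\sf p}^2}{2M'},\varrho\Big]
-\sum_{j=1}^3\Big(&\frac{D_{pp}}{\hbar^2}[\hat{\sf x}_j,[\hat{\sf x}_j,\varrho]]
+\frac{D_{xx}}{\hbar^2}[\hat{\sf p}_j,[\hat{\sf p}_j,\varrho]]\nonumber\\
&+\frac{i\gamma}{2\hbar}[\hat{\sf x}_j,\{\hat{\sf p}_j,\varrho\}]\Big),
\end{align}
with $D_{pp}=\gamma M/\beta$, $D_{xx}=d(\beta\hbar/M)^2D_{pp}$ and $M/M'=1+\kappa\beta\hbar\gamma$. Complete positivity requires $d\ge1/16$, and the equation of~\cite{V02} has $d=1/16$, $\kappa=0$. Let $\Phi_t$ be the Gaussian semigroup generated by (\ref{fp}).

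\medskip\noindent{\bf Theorem.} {\it Assume {\rm(i)--(v)}. For every positive integer $N$ there are constants $C$ and $w$, depending only on $N$, $a$ and $h$, such that
\begin{equation}\label{main}
\|\Lambda_t\varrho-\Phi_t\varrho\|_{\rm tr}\le C\alpha\Big(1+\frac1t\Big)\Tr\big(\jb{P}^{2w}\varrho\big),\qquad0<t\le\alpha^{-N}.
\end{equation}
This holds for all $0<\alpha\le1$, all $\omega_0>0$, and every state $\varrho$ of the particle and an arbitrary reference system.

Moreover there is $c>0$, depending only on $a$ and $h$, such that the left-hand side is at least $c\alpha/t$ whenever $\alpha/c\le t\le c$ and the momentum distribution of $\varrho$ is supported in $|P|\le\sqrt t$.}
\medskip

Collisions occur at a rate of order $1/\alpha$, so before relaxation the error is of the order of the inverse number of collisions. Afterwards it does not accumulate. The uniformity in $\omega_0$ matters physically, since a Boltzmann equation is expected to apply when the collision rate is small compared with $1/\beta\hbar$, that is when $\omega_0\gg1/\alpha$.

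\section{PROOF OF THE BOUND UP TO THE RELAXATION TIME}

Put $\|\sigma\|_w=\|\jb{P}^w\sigma\jb{P}^w\|_{\rm tr}$, so that $\|\sigma\|_0$ is the trace norm. Constants $C$ never depend on $\alpha$, $\omega_0$, $t$ or the reference system, which is left implicit. Identities are written for operators that remain trace class under all polynomials in $\cC,\cG,\cP$. These operators are dense for every $w$, and inequalities extend by continuity. Powers such as $\cC^r$ carry multi-indices.

For unitaries $W_\xi$ and functions $f_1,f_2$, the singular value decomposition of $\sigma$ and Schwarz's inequality give
\begin{equation}\label{cs}
\Big\|\int d\xi\,W_\xi f_1(\xi,P)\,\sigma f_2(\xi,P)^*W_\xi^\dagger\Big\|_0
\le\|\sigma\|_0\prod_{i=1,2}\sup_P\Big(\int d\xi\,|f_i(\xi,P)|^2\Big)^{1/2}.
\end{equation}

We first show that $\Phi_t$ is smoothing. On Wigner functions (\ref{fp}) is the forward equation of the process $dP=-P\,dt+\sqrt2\,dB$, $dX=\omega P\,dt+\sqrt{2d}\,dB'$. Here $P_t$ is normal with mean $e^{-t}P_0$ and variance $1-e^{-2t}$. Given $P_0$ and $P_t$, the increment $X_t-X_0$ is normal with mean $\omega\tau(P_0+P_t)$ and variance $\omega^2(2t-4\tau)+2dt$, where $\tau=\tanh(t/2)$.

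Let $\psi^2$ be the centred normal density of variance $1-e^{-2t}$, and define
\[
\mathcal M\sigma=\int d^3q\;e^{q\cdot\cC}\big[\psi(q')\,\sigma\,\psi(q')\big],\qquad q'=q+(1-e^{-t})P .
\]
Multiplying the two Gaussians in the momentum representation shows that $\mathcal M$ performs the above transition in momentum and adds a noise of variance $\tau/4$ in position. Therefore
\begin{equation}\label{fact}
\Phi_t=\mathcal U\,\mathcal N\,\mathcal M\,\mathcal U ,
\end{equation}
where $\mathcal U=e^{-\omega\tau\cP\cdot\cG}$ is a free evolution and $\mathcal N$ is a Gaussian random translation. The variance of $\mathcal N$ is
\[
\omega^2(2t-4\tau)+2dt-\tau/4\;\ge\;\Omega^2(2t-4\tau),\qquad\Omega^2=\omega^2+\tfrac1{16}.
\]
Since $\cG$ generates translations, it can be integrated by parts in $\mathcal N$. Similarly $\cC$ can be integrated by parts in $\mathcal M$, at the cost of a factor $(1-e^{-2t})^{-1/2}$. The resulting integrals are bounded in every norm $\|\cdot\|_w$ by (\ref{cs}), because $\jb{P+q}\le\sqrt2\jb{P}\jb{q'}$.

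Now use $\cC\mathcal U=\mathcal U(\cC+\omega\tau\cG)$ and $\mathcal M\cC=e^{-t}\cC\mathcal M$. Since $2t-4\tau\ge t^3/C$ for $t\le1$, each factor $\omega\tau\cG$ costs at most $Ct^{-1/2}$, whatever the value of $\omega$. We obtain
\begin{align}
\|\cC^r\Phi_t\sigma\|_w+\|\Phi_t\cC^r\sigma\|_w&\le Ct^{-|r|/2}\|\sigma\|_w, &&0<t\le1,\label{sm1}\\
\|(\Omega\cG)^l\Phi_t\sigma\|_w&\le Ct^{-|l|/2}\|\sigma\|_w, &&t\ge1/2 .\label{sm2}
\end{align}

We next remove large velocities. Let $\chi(v)$ be smooth and radial, with values in $[0,1]$, equal to one for $|v|\le1/2$ and supported in $|v|<1$. Let $\cL^\chi_\eps$ and $\Lambda^\chi_t$ be defined with $\chi a$ and $\chi h$ in place of $a$ and $h$. Apart from the kinetic term $\cL_\eps^\chi$ is bounded, and $\Lambda_t^\chi$ preserves the class of regular operators introduced above. Wherever $\chi(\eps P+\alpha k/2)\ne1$ we have $1\le3\eps\jb{P}\jb{k}$. Inserting a high power of this inequality and using (iv) and (\ref{cs}), we find for every $n$ a $w$ such that
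\begin{equation}\label{trunc}
\|(\cL_\eps-\cL^\chi_\eps)\sigma\|_0\le C\alpha^n\|\sigma\|_w .
\end{equation}

Under $\Lambda^\chi_t$ the momentum performs a classical jump process. Its drift is bounded by $C\jb{P}$, because $\int d\xi\,k|a(\xi,0,\alpha)|^2=0$. By (iii) and Taylor's formula, its generator maps $\jb{P}^{2w}$ to a function bounded by $C\jb{P}^{2w}$. Gronwall's lemma and complete positivity give
\begin{equation}\label{mom}
\|\Lambda^\chi_t\sigma\|_w\le C\|\sigma\|_w,\qquad t\le1 .
\end{equation}
By Duhamel's formula and (\ref{trunc}), $\|(\Lambda_t-\Lambda_t^\chi)\sigma\|_0\le C\alpha^2\|\sigma\|_w$ for $t\le1$ and large $w$. On this interval it therefore suffices to estimate $\Delta_t=\Lambda^\chi_t-\Phi_t$.

Let $a_\eps$ and $h_\eps$ be the truncated functions evaluated as in (\ref{me}), with $\alpha=\eps^2$. Then $\cL^\chi_\eps=-\omega_0\cP\cdot\cG+\alpha^{-1}\cK(\eps)$, where
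\begin{equation}\label{K}
\cK(\eps)\sigma=\int d\xi\Big(e^{\eps k\cdot\cC}e^{-\eps y\cdot\cG/(1+\alpha)}[a_\eps\sigma a_\eps^*]-\tfrac12\{|a_\eps|^2,\sigma\}\Big)-i[h_\eps,\sigma].
\end{equation}
This function of $\eps$ vanishes at zero, is even by (i), and is four times continuously differentiable by (iii). Its second order was computed in Section 3. Hence
\begin{equation}\label{R}
\cR:=\cL^\chi_\eps-\cL_0=\frac\alpha6\int_0^1d\lambda\,(1-\lambda)^3\,\cK^{(4)}(\lambda\eps).
\end{equation}
Each derivative produces either a factor $k\cdot\cC$ or at most one factor $P$ on one side of $\sigma$. Commuting $\cC$ through the remaining factors only differentiates functions of $P$. By (iii) we may therefore write
\[
\cR=\alpha\sum_{|r|\le4}\cC^r\cB_r=\alpha\sum_{|r|\le4}\cB_r'\cC^r,\qquad
\|\cB_r\sigma\|_w+\|\cB'_r\sigma\|_w\le C\|\sigma\|_{w+4-|r|}.
\]
The terms with $|r|=4$ lose no weight, which will be essential. With (\ref{sm1}) we get, for $0<s\le1$,
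\begin{equation}\label{RP}
\begin{split}
\|\cR\Phi_s\sigma\|_w&\le C\alpha\big(s^{-2}\|\sigma\|_w+s^{-3/2}\|\sigma\|_{w+4}\big),\\
\|\Phi_s\cR\sigma\|_0&\le C\alpha s^{-2}\|\sigma\|_4 .
\end{split}
\end{equation}

These bounds are not integrable at $s=0$, so the first collisions must be treated separately. Fix an integer $\nu$ and let $t_0=\nu\alpha\le1/2$. We claim that
\begin{equation}\label{layer}
\|\Delta_{t_0}\sigma\|_w\le\delta(\nu)\|\sigma\|_w+C\nu\eps\|\sigma\|_{w+2},
\end{equation}
where $\delta(\nu)\to0$ as $\nu\to\infty$, independently of $\alpha$ and $\omega_0$. To prove this, introduce the generators with frozen coefficients
\[
\cL^\flat_\eps=-\omega\cP\cdot\cG+\frac1\alpha\int d\xi\,|a_0|^2(e^{\eps k\cdot\cC}-1),\qquad
\cL^\flat_0=-\omega\cP\cdot\cG+\cC^2 .
\]
Each generates a free evolution followed by a random displacement in phase space. For $t\le1$ the moments of the momentum displacement are bounded, so both semigroups satisfy (\ref{mom}). From (\ref{K}) and (\ref{sm1}),
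\[
\|(\cL^\chi_\eps-\cL^\flat_\eps)\sigma\|_w\le C\eps^{-1}\|\sigma\|_{w+2},\qquad
\|(\cL_0-\cL^\flat_0)\Phi_s\sigma\|_w\le Cs^{-1/2}\|\sigma\|_{w+2}.
\]
By Duhamel's formula, replacing $\Lambda^\chi_{t_0}$ and $\Phi_{t_0}$ by the frozen semigroups costs at most the last term of (\ref{layer}).

Write the displacement at time $t_0$ as $t_0^{1/2}Z_1$ in momentum and $\omega t_0^{3/2}Z_2$ in position. For $\cL^\flat_\eps$ the vector $Z=(Z_1,Z_2)$ is $\nu^{-1/2}$ times a sum of $\nu$ independent copies of $Y=\sum_j(k_j,u_jk_j)$. This last sum runs over a Poisson process of intensity $|a_0|^2d\xi\,du$, with $0\le u\le1$. For $\cL_0^\flat$ the vector $Z$ is centred normal, with the same non-degenerate covariance as $Y$. Call the two laws $\mu_\nu$ and $\mu_\infty$.

On the event that there are exactly two points, (v) shows that $Y$ has a density in ${\bf R}^6$. Prokhorov's theorem~\cite[Theorem 2.2]{BC} states that normalized sums of independent, identically distributed centred vectors with finite non-degenerate covariance converge to the normal law in total variation, provided their law has an absolutely continuous component. Thus $\mu_\nu\to\mu_\infty$ in total variation. A displacement increases $\|\cdot\|_w$ by at most the factor $2^w\jb{Z_1}^{2w}$, so we may take
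\[
\delta(\nu)=2^w\int\jb{Z}^{2w}\,|\mu_\nu-\mu_\infty|(dZ).
\]
All moments of $\mu_\nu$ are bounded in $\nu$, and Schwarz's inequality gives $\delta(\nu)\to0$. This proves (\ref{layer}).

We can now close the estimate. Take $w=18$ and let
\[
Q=\sup\big\{\,t\|\Delta_t\sigma\|_0/\alpha\;:\;0<t\le1,\ \|\sigma\|_w\le1\big\},
\]
which is finite, being at most $2/\alpha$. For $t\le2t_0$ the quantity in braces is at most $4\nu$. For $2t_0<t\le1$ we write
\[
\Delta_t=\Delta_{t-t_0}\Delta_{t_0}+\int_0^{t_0}ds\,\Phi_{t-s}\cR\Lambda^\chi_s+\int_{t_0}^tds\,\Lambda^\chi_{t-s}\cR\Phi_s ,
\]
where the two integrals equal $\Phi_{t-t_0}\Delta_{t_0}$ and $\Delta_{t-t_0}\Phi_{t_0}$.

The first term is bounded by $(2Q\alpha/t)\|\Delta_{t_0}\sigma\|_w$. By (\ref{mom}) and (\ref{RP}), the first integral and the part $s\ge t/2$ of the second are bounded by $C\alpha t^{-1}\|\sigma\|_4$. In the part $s\le t/2$ we substitute $\Lambda^\chi_{t-s}=\Phi_{t-s}+\Delta_{t-s}$. The term with $\Phi_{t-s}$ is again at most $C\alpha t^{-1}\|\sigma\|_4$. The term with $\Delta_{t-s}$ is at most
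\[
\frac{2Q\alpha}t\int_{t_0}^{t/2}ds\,\|\cR\Phi_s\sigma\|_w\le\frac{CQ\alpha}t\Big(\frac{\|\sigma\|_w}\nu+\eps\|\sigma\|_{w+4}\Big).
\]
Altogether
\begin{equation}\label{boot}
\frac t\alpha\|\Delta_t\sigma\|_0\le C\|\sigma\|_w+CQ\Big[\Big(\delta(\nu)+\frac1\nu\Big)\|\sigma\|_w+\nu\eps\|\sigma\|_{w+4}\Big].
\end{equation}

To remove the loss of weight, let $\Pi$ project on $\jb{P}\le\eps^{-1/9}$. Then $\|\Pi\sigma\Pi\|_{w+4}\le\eps^{-8/9}\|\sigma\|_w$ and $\|\sigma-\Pi\sigma\Pi\|_0\le2\eps^{w/9}\|\sigma\|_w=2\alpha\|\sigma\|_w$. Applying (\ref{boot}) to $\Pi\sigma\Pi$ and contractivity to the rest, we obtain
\[
Q\le4\nu+C+CQ\big[\delta(\nu)+\nu^{-1}+\nu\eps^{1/9}\big].
\]
Choose first $\nu$ large and then $\eps$ small, so that the coefficient of $Q$ on the right is at most $1/2$. Then $Q$ is bounded by a constant. For the remaining values of $\eps$ we have $Q\le2/\alpha\le C$. This proves (\ref{main}) for $t\le1$.

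\section{EXTENSION TO LONG TIMES AND OPTIMALITY OF THE BOUND}

For $t\ge1$ we have
\[
\Lambda_t-\Phi_t=\Lambda_{t-1}(\Lambda_1-\Phi_1)+(\Lambda_{t-1}-\Phi_{t-1})\Phi_1 .
\]
The first term has just been estimated. It remains to prove that $\|(\Lambda_t-\Phi_t)\sigma\|_0\le C\alpha\|\varrho\|_w$ for $\sigma=\Phi_1\varrho$ and $t\le\alpha^{-N}$.

We use shifted ladder operators, as is customary for the Kramers equation~\cite{Risken}. With $\tilde\cC=\cC+\omega\cG$ and $\tilde\cA=\cA+\omega\cG$, the generator is $\cL_0=-\tilde\cC\cdot\tilde\cA+(\omega^2+d)\cG^2$. Consequently
\begin{equation}\label{lad}
\tilde\cA\Phi_t=e^{-t}\Phi_t\tilde\cA,\qquad\Phi_t\tilde\cC=e^{-t}\tilde\cC\Phi_t .
\end{equation}
Let $|\sigma|_n$ be the sum of the trace norms of all products of at most $n$ components of $\tilde\cC,\tilde\cA,\Omega\cG$ applied to $\sigma$. Because $\Omega\ge\max(|\omega|,1/4)$, the triples $(\tilde\cC,\tilde\cA,\Omega\cG)$ and $(\cC,\cP,\Omega\cG)$ are linear combinations of one another with bounded coefficients. Hence these norms control every $\|\cdot\|_w$, and (\ref{sm1}), (\ref{sm2}) give $|\Phi_1\varrho|_n\le C\|\varrho\|_n$. Below, $n'$ denotes a sufficiently large index.

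Let $D$ be a component of $\cC$ or $\cG$, and $D'$ a component of $\cA$ or $\cG$. For $j,j'\in\{0,1\}$ and all $t\ge0$ we claim
\begin{equation}\label{dec}
|\cG^l(D')^{j'}\Phi_tD^j\sigma|_n\le C\jb{t}^{-(|l|+j+j')/2}|\sigma|_{n'} .
\end{equation}
For $t\le1$ this follows by commuting all factors through $\Phi_t$ with (\ref{lad}). For $t\ge1$, order each product in $|\cdot|_n$ with $\tilde\cA$ on the right. Move the factors $\tilde\cA$ through $\Phi_t$, and absorb the others in $\Phi_{1/2}$ by (\ref{sm1}) and (\ref{sm2}). This gives $|\Phi_t\sigma|_n\le C|\sigma|_n$ and $|\Omega\cG\Phi_t\sigma|_n\le C\jb{t}^{-1/2}|\sigma|_{n'}$. By (\ref{lad}), $\tilde\cA\Phi_t$ and $\Phi_t\tilde\cC$ decay exponentially. Splitting $\Phi_t$ into $|l|+2$ equal factors proves (\ref{dec}).

We now expand the generator further. In (\ref{K}) replace $e^{-\eps y\cdot\cG/(1+\alpha)}$ by its Taylor polynomial of degree three in $y$. The remainder involves only the fourth moment of $y$, and the modified expression is even in $\eps$ and smooth to all orders. Together with (\ref{trunc}) this gives, for every $J$,
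\begin{equation}\label{exp}
\begin{split}
&\cL_\eps=\cL_0+\mathcal T+\mathcal E,\qquad\mathcal T=\sum_{j=1}^J\alpha^j\cR_j,\\
&\|\mathcal E\sigma\|_0\le C\alpha^{J+1}|\sigma|_{n'}+C\alpha\sum_{|l|=4}\|\cG^l\sigma\|_0 .
\end{split}
\end{equation}
The $\cR_j$ are polynomials in $\cC,\cG,\cA$, independent of $\omega_0$. Write them as sums of monomials $\cC^r\cG^l\cA^{r'}$. Three kinds of monomials are absent.

The part with $l=0$ is a Taylor coefficient of the classical generator acting on momentum distributions $\varphi$, with $\cC=-\partial_P$ and $\cA=P+\partial_P$. This generator conserves $\int\varphi$ for every $\eps$. Now $\int\cC^r\cA^{r'}\varphi$ vanishes for $r\ne0$, while for $r=0$ it is the integral of $\varphi$ against the Hermite polynomial $He_{r'}$. These polynomials are linearly independent, so no monomial has $l=r=0$.

Next, by (ii) and $\jb{P+\eps k}^2-\jb{P}^2=2k\cdot(\eps P+\alpha k/2)$, the same generator annihilates $e^{-P^2/2}$ for every $\eps$. Since $\cA e^{-P^2/2}=0$ and $\cC^re^{-P^2/2}=He_r\,e^{-P^2/2}$, no monomial has $l=r'=0$. Finally, invariance under inversion makes the total degree even, which excludes a single factor $\cG$.

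Every remaining monomial has the form $D\,\mathcal Y\,D'$ for some monomial $\mathcal Y$. Each correction to the generator thus supplies a decaying factor to the semigroup on either side of it.

Define $\sigma^{(0)}_t=\Phi_t\sigma$ and $\sigma^{(i)}_t=\int_0^tds\,\Phi_{t-s}\mathcal T\sigma^{(i-1)}_s$. For $i\ge1$, $\sigma_t^{(i)}$ is an integral over $s_0+\dots+s_i=t$ of a product of $i+1$ semigroups. By (\ref{dec}) the integrand is bounded by
\[
C\alpha^i\jb{s_0}^{-1/2}\jb{s_1}^{-1}\cdots\jb{s_{i-1}}^{-1}\jb{s_i}^{-1/2}\,|\sigma|_{n'} .
\]
At fixed $s_0+s_i$ the two outer factors have integral at most $\pi$. Each inner factor contributes at most $C\ell$, where $\ell=\log(3+t)$. A factor $\cG^l$ commutes with everything and can be attached to the longest of the $i+1$ intervals. Therefore
\begin{equation}\label{dys}
|\cG^l\sigma^{(i)}_t|_n\le C\alpha^i\ell^{\,i-1}\jb{t}^{-|l|/2}|\sigma|_{n'},\qquad i\ge1 .
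\end{equation}

Take $J=N+1$ and $\Sigma_t=\sum_{i=0}^J\sigma_t^{(i)}$. For $t\le\alpha^{-N}$ we have $\alpha\ell^N\le C$, so (\ref{dys}) gives $\|\Sigma_t-\Phi_t\sigma\|_0\le C\alpha|\sigma|_{n'}$. On the other hand, Duhamel's formula gives
\[
\Lambda_t\sigma-\Sigma_t=\int_0^tds\,\Lambda_{t-s}\big(\mathcal E\Sigma_s+\mathcal T\sigma^{(J)}_s\big).
\]
By (\ref{dec}), (\ref{exp}) and (\ref{dys}), the trace norm of the integrand is at most $C(\alpha^{N+2}\ell^N+\alpha\jb{s}^{-2})|\sigma|_{n'}$. Its integral is at most $C\alpha|\sigma|_{n'}$. This completes the proof of (\ref{main}).

For the lower bound let $\alpha\le t\le1$, and consider the observable $\phi=\cos(P_1/\sqrt t)$. Its Heisenberg evolution under $\Phi_u$ is
\[
\phi_u=e^{-(1-e^{-2u})/2t}\cos(e^{-u}P_1/\sqrt t).
\]
For $u\le t$ each derivative of $\phi_u$ costs $t^{-1/2}$, so the terms with $|r|\le3$ in $\cR^*\phi_u$ are $O(\alpha t^{-3/2}\jb{P}^8)$. In the term with $|r|=4$ we replace $a_{\lambda\eps}$ by $a_0$ and drop the shift of $P$ by $\lambda\eps k$. With $\kappa_4=\int d\xi\,|a_0|^2k_1^4>0$, formula (\ref{R}) gives
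\[
\cR^*\phi_u=\frac\alpha{t^2}\Big[\frac{\kappa_4}{24}\phi_u+O\big((\sqrt t+\sqrt{\alpha/t}\,)\jb{P}^8\big)\Big].
\]
The derivative of $\Tr(\phi_{t-s}\Lambda_s^\chi\varrho)$ with respect to $s$ is $\Tr(\cR^*\phi_{t-s}\,\Lambda^\chi_s\varrho)$. For the states in the theorem, (\ref{mom}) shows that this is $O(\alpha/t^2)$. Hence $\Tr(\phi_{t-s}\Lambda_s^\chi\varrho)=\Tr(\phi_t\varrho)+O(\alpha/t)$. Inserting this in the derivative and integrating, we get
\[
\Tr(\phi\,\Delta_t\varrho)=\frac\alpha t\Big[\frac{\kappa_4}{24}\Tr(\phi_t\varrho)+O\big(\sqrt t+\sqrt{\alpha/t}\,\big)\Big].
\]
We have $\Tr(\phi_t\varrho)\ge e^{-1}\cos1$, and replacing $\Lambda^\chi_t$ by $\Lambda_t$ costs $O(\alpha^2)$. The lower bound follows for small $c$.

\section{DIFFUSION COEFFICIENTS AND COMPARISON WITH THE LITERATURE}

We finally evaluate the coefficients of (\ref{phys}) in the two cases of Section 2. For (\ref{born}) the function $b$ is even in $v$, so $g_b=0$ and $d=1/16$. Also $\kappa=0$, since $a$ is real and $h=0$. The form of the equation in~\cite{V02} is thus confirmed. At zero energy transfer the integrand of $I$ is minus the derivative of the occupation number with respect to $p^2/2$, and (v) gives
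\begin{equation}\label{dpp}
D_{pp}=\frac{2\pi^2m^2}{3\beta\hbar}\int d^3q\;\frac{q\,|\tilde t(q)|^2}{z^{-1}e^{\beta q^2/8m}\mp1}.
\end{equation}
This is the usual golden-rule value. It agrees with~\cite{V02} for Maxwell-Boltzmann statistics, but not for a degenerate gas. For the Gaussian potential of range $r_0$ considered there, the statistical factor $z/(1\mp z)$ must be replaced by
\[
(1+\upsilon)^2\int_0^\infty dx\,\frac{xe^{-\upsilon x}}{z^{-1}e^x\mp1},\qquad\upsilon=\frac{4mr_0^2}{\beta\hbar^2}.
\]
The earlier factor is recovered as $\upsilon\to\infty$. For a contact interaction, $\upsilon=0$, one obtains the dilogarithm $\pm{\rm Li}_2(\pm z)$, which stays finite for bosons as $z\to1$.

For the non-perturbative equation, let $\langle\!\langle\,\cdot\,\rangle\!\rangle$ denote the integral with the weight $n_g\mu(p)(p/m)\,d^3p\,d\Omega_\theta$. Here $\mu$ is the Maxwell distribution, $\theta$ the scattering angle and $d\Omega_\theta$ the element of solid angle. By Plancherel's identity, (\ref{d}) can be computed directly from (\ref{full}), where $g_b$ is obtained by replacing $F$ with $-\nabla_{\bf r}F$. Since $|{\bf r}|=p\cos(\theta/2)$, we find $D_{pp}=\frac16\langle\!\langle q^2|f|^2\rangle\!\rangle$ and
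\begin{equation}\label{dxx}
D_{xx}=\Big(\frac{\beta\hbar}{4M}\Big)^2D_{pp}+\frac{\hbar^2m^2}{6M^2}\Big\langle\!\!\Big\langle\cos^2\frac\theta2\,\Big|\Big(\frac{\partial f}{\partial p}\Big)_{q}\Big|^2\Big\rangle\!\!\Big\rangle ,
\end{equation}
the derivative being taken at fixed momentum transfer.

The two terms are of the same order in the mass ratio. The second vanishes only if $f$ depends on the momentum transfer alone, as in the Born approximation or for the constant amplitude of~\cite{VH07}. A non-zero continuous amplitude obeying the optical theorem cannot have this property. Indeed, the imaginary part of the forward amplitude, $p\,\sigma_{\rm tot}(p)/4\pi\hbar$, would be constant and would tend to zero with $p$. The minimal value given for general amplitudes in~\cite{VH09,Busse} is therefore strictly exceeded.

As an example, $f=-a_s/(1+ipa_s/\hbar)$ satisfies our assumptions. With $\eta=|a_s|\sqrt{m/\beta}/\hbar$, the ratio of $D_{xx}$ to the minimal value is
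\[
1+4\eta^2\,\frac{\int_0^\infty dp\,p^3e^{-p^2/2}(1+\eta^2p^2)^{-2}}{\int_0^\infty dp\,p^5e^{-p^2/2}(1+\eta^2p^2)^{-1}} .
\]
It behaves as $1+\eta^2$ for small $\eta$ and as $2\log\eta$ for large $\eta$.

The derivative in (\ref{dxx}) was first found by Clark~\cite{Clark10}, in the long-time diffusion constant for hard spheres. He attributed its absence from the Brownian equation to a failure of the long-time and large-mass limits to commute. The theorem shows that this term is already present in the large-mass limit. If it is omitted, the trace distance does not tend to zero with $\alpha$ at fixed $\omega_0$ and $t$, because the two Gaussian semigroups differ. Its effect is nevertheless small in a very dilute gas: by (\ref{sm2}) it changes the state by at most $C/\Omega^2$ for $t\ge1$.

The bound (\ref{main}) does not cover infinite times or an external potential, and its constants have not been optimized. It does extend to observed trajectories, the motivation of~\cite{V02}. Suppose that the particle is measured at times $0<t_1<\dots<t_n\le\alpha^{-N}$ by arbitrary instruments, and store the outcomes in the reference system. Replace $\Lambda$ by $\Phi$ on one interval at a time, starting from the first, and set $t_0=0$. The two joint distributions of the outcomes then differ in total variation by at most
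\[
C\alpha\sum_{i=1}^n\Big(1+\frac1{t_i-t_{i-1}}\Big)\Tr\big(\jb{P}^{2w}\varrho_{i-1}\big),
\]
where $\varrho_{i-1}$ is the averaged state at the start of the $i$-th interval under the Fokker-Planck dynamics. As long as these moments stay bounded, a trajectory sampled at fixed times has the statistics predicted by (\ref{phys}), up to an error of order $m/M$.

\end{document}
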